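\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{{\mathbb T}^2}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title[The attractor of critical SQG]{A short proof of uniform attraction for the critically dissipative SQG equation}
\author{Claude}
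\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 35B41}
\keywords{Surface quasi-geostrophic equation, modulus of continuity, harmonic extension, global attractor.}

\begin{document}

\begin{abstract}
Constantin, Coti Zelati and Vicol proved that the forced critical SQG equation has a finite dimensional global attractor which attracts the bounded sets of $H^1(\TT)$ uniformly. We give a short proof of their theorem, starting from local well-posedness. One comparison with an explicit barrier takes the solution from $L^2$ to $C^{1/2}$, and one energy estimate takes it from there to $H^{3/2}$. The resulting bounds on the size and dimension of the attractor are singly exponential in the force.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the long time behavior of the forced critical surface quasi-geostrophic equation
\begin{equation}\tag{SQG}\label{eq:SQG}
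\begin{cases}
\de_t\theta+\bu\cdot\nabla\theta+\kappa\Lambda\theta=f,\\
\bu=\RR^\perp\theta=\nabla^\perp\Lambda^{-1}\theta,\\
\theta(0)=\theta_0,
\end{cases}
\end{equation}
on $\TT=\R^2/\Z^2$. Here $\kappa>0$, $\Lambda=(-\Delta)^{1/2}$ and $\nabla^\perp=(-\de_2,\de_1)$. The force does not depend on time, and $f$, $\theta_0$ and the elements of all Sobolev spaces below have mean zero.

Let $S(t)$ be the solution semigroup on $H^1$. Our purpose is to give a simpler proof of the following result of Constantin, Coti Zelati and Vicol \cite[Theorem 1.1]{CCZV16}.

\begin{theorem}\label{thm:main}
For $f\in L^\infty\cap H^1$, the semigroup $S(t)$ has exactly one global attractor $\cA$ in $H^1$, and the following hold.
\begin{enumerate}
\item[(i)] $S(t)\cA=\cA$ for all $t\geq0$.
\item[(ii)] $\cA$ is bounded in $H^{3/2}$ and compact in $H^1$.
\item[(iii)] If $B\subset H^1$ is bounded, then $\dist(S(t)B,\cA)\to0$ as $t\to\infty$, where
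\[
\dist(X,Y)=\sup_{\varphi\in X}\inf_{\psi\in Y}\|\varphi-\psi\|_{H^1}.
\]
\item[(iv)] $\cA$ lies in every closed attracting subset of $H^1$, and contains every bounded invariant one.
\item[(v)] The fractal dimension of $\cA$ in $H^1$ is finite.
\end{enumerate}
\end{theorem}

The proof also gives, with a universal constant $c$,
\begin{equation}\label{eq:quant}
\sup_{\varphi\in\cA}\|\varphi\|_{H^{3/2}}\leq\kappa R,\qquad \dim\cA\leq cR^6,\qquad
R=\e^{c(1+\kappa^{-2}\|f\|_{L^\infty})}+2\kappa^{-2}\|f\|_{H^1}.
\end{equation}
For comparison, the $H^{3/2}$ radius produced in \cite{CCZV16} grows at least doubly exponentially with $\|f\|_{L^\infty}$.

Global regularity for critical SQG is due to Kiselev, Nazarov and Volberg \cite{KNV07} and to Caffarelli and Vasseur \cite{CV10}. Using the nonlinear maximum principle of \cite{CV12}, Constantin, Tarfulea and Vicol \cite{CTV15} constructed a finite dimensional attractor for the bounded sets of $H^{1+\delta}$, $\delta>0$. The case $\delta=0$ is harder because $H^1$ is scale invariant and contains unbounded functions. It was settled in \cite{CCZV16} through the chain of estimates
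\[
L^2\longrightarrow L^\infty\longrightarrow C^\alpha\longrightarrow H^1\longrightarrow H^{3/2}.
\]
The four links are a De Giorgi iteration, a nonlinear maximum principle with a small exponent $\alpha$ dictated by the $L^\infty$ bound, a second nonlinear lower bound for $\nabla\theta$, and a fractional commutator estimate combined with the uniform Gronwall lemma. Finite dimensionality comes from \cite{CTV15}, where it rests on the differentiability of $S(t)$ and the decay of volume elements.

Recently Caselli \cite{Cas26} used the harmonic extension to shorten the pointwise inequalities behind this method, and obtained a short proof of global regularity for smooth data and $f=0$. That proof also starts from an $L^\infty$ bound and propagates a small H\"older exponent, so it simplifies the middle links of the chain without removing any. On bounded domains, Abdo and Lin \cite{AL} obtain the first link by Moser iteration, and the dimension by a smoothing and covering argument.

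Our observation is that no $L^\infty$ bound is needed. Where an increment $\theta(x+h)-\theta(x)$ first touches a suitable modulus of continuity $\omega$, the increment of $\bu$ is at most a \emph{universal} multiple of $|h|$ times the dissipation. If $r\omega'(r)$ is below a universal constant, half of the dissipation therefore absorbs the transport term, however large the solution is. The other half provides a quadratic damping that depends only on the $L^2$ norm. The argument has three steps.
\begin{enumerate}
\item We compare the increments of $\theta$ with a barrier of the form
\[
A\Big(\frac1t-\frac1\tau\Big)+\gamma\log\big(1+L|h|^{1/2}\big).
\]
At time $\tau$ this bounds the $C^{1/2}$ seminorm in terms of $\|\theta_0\|_{L^2}$ and $\|f\|_{L^\infty}$ (Theorem~\ref{thm:holder}).
\item A single energy estimate, in which Green's formula handles the nonlinearity, gives an absorbing set bounded in $H^{3/2}$ (Theorem~\ref{thm:abs}).
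\item The $L^2$ estimate for the difference of two solutions yields both the invariance and the finite dimension of the attractor (Section~\ref{sec:attr}).
\end{enumerate}
The only result on \eqref{eq:SQG} that we quote is local well-posedness. In particular, we use no estimate from \cite{CCZV16,CTV15} and do not assume global regularity.

Several of the ideas have earlier sources. The first contact argument is that of \cite{KNV07}, extended to Lipschitz forces in \cite{FPV09}. Time dependent moduli were used for the Burgers equation with rough data in \cite{KNS08}, and moduli with a jump at the origin that closes in finite time were used by Kiselev \cite{Kis11}. Controlling the velocity increment by the dissipation, which allows moduli of faster growth than in \cite{KNV07}, goes back to \cite{Kis11,DKV12,CV12}; see also \cite{MX,Choi}. Lower bounds for $\Lambda$ at a maximum in terms of an $L^p$ norm appear in \cite{CC04,CV12}. The splitting by the Poisson semigroup in Lemma~\ref{lem:contact} is a version, linear in the dissipation, of the one in \cite{Cas26}. Lemma~\ref{lem:trilinear} follows the approach to commutators of \cite{LS20}, and the covering argument is a variant of Ladyzhenskaya's \cite{Lad82}. What we add is the barrier above, which passes directly from $L^2$ to a fixed H\"older space, and the shorter route to Theorem~\ref{thm:main} that it opens.

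We do not discuss the attractor for weak solutions in $L^2$. It was constructed in \cite{CD18} and identified with $\cA$ in \cite{CZK17}.

\section{The semigroup and its smooth approximation}\label{sec:setup}

Replacing $\theta(x,t)$ by $\kappa^{-1}\theta(x,t/\kappa)$ and $f$ by $\kappa^{-2}f$, we assume from now on that
\[
\kappa=1.
\]
The letter $c$ denotes positive universal constants that may change from line to line, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product. Fourier series run over $k\in2\pi\Z^2\setminus\{0\}$. The norms $\|\varphi\|_{H^s}=\|\Lambda^s\varphi\|_{L^2}$ increase with $s$, interpolate with constant one, and are preserved by $\RR^\perp$. We use the embeddings $H^{1/2}\subset L^4$ and $H^{3/2}\subset L^\infty$.

The following local result is due to Miura and Ju \cite{Miu06,Ju07}; for the forced periodic form, see \cite[Proposition 4.2]{CTV15}.

\begin{proposition}\label{prop:local}
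Let $f\in L^\infty\cap H^1$ and $\theta_0\in H^1$. For some $T=T(\theta_0,f)>0$, problem \eqref{eq:SQG} has a unique solution $\theta\in C([0,T];H^1)\cap L^2(0,T;H^{3/2})$.
\end{proposition}

By a solution we always mean one in this class. Every term of the equation then lies in $L^2(0,T;L^2)$, which justifies $L^2$ energy estimates. All other estimates will be made on the solution $\theta^\eps$ of
\begin{equation}\label{eq:reg}
\de_t\theta^\eps+\RR^\perp\theta^\eps\cdot\nabla\theta^\eps+\Lambda\theta^\eps-\eps\Delta\theta^\eps=f^\eps,
\qquad f^\eps=\e^{\eps\Delta}f,\qquad \theta^\eps(0)=\e^{\eps\Delta}\theta_0.
\end{equation}
For $\eps>0$ this is a subcritical parabolic problem with smooth data. It has a global smooth solution, by the same energy estimates as for the two-dimensional Navier--Stokes equations. Note that $\e^{\eps\Delta}$ does not increase the $L^2$, $L^\infty$ or $H^1$ norm.

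Testing \eqref{eq:SQG} with $\theta$ gives $\ddt\|\theta\|_{L^2}^2+\|\theta\|_{L^2}^2\leq\|f\|_{L^\infty}^2$, so that
\begin{equation}\label{eq:L2}
\|\theta(t)\|_{L^2}^2\leq\e^{-t}\|\theta_0\|_{L^2}^2+(1-\e^{-t})\|f\|_{L^\infty}^2.
\end{equation}
The same bound holds for $\theta^\eps$. In particular, both stay bounded in $L^2$ by any number
\begin{equation}\label{eq:K}
K\geq\max\{1,\|\theta_0\|_{L^2},\|f\|_{L^\infty}\}.
\end{equation}

\begin{lemma}\label{lem:diff}
Let $\theta,\bar\theta$ be solutions on $[0,T]$ with the same force. Then $w=\bar\theta-\theta$ obeys
\begin{equation}\label{eq:diff}
\ddt\|w\|_{L^2}^2+\|w\|_{H^{1/2}}^2\leq c\|\theta\|_{H^{3/2}}^2\|w\|_{L^2}^2.
\end{equation}
Furthermore, $\theta^\eps\to\theta$ in $C([0,T];L^2)$ as $\eps\to0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:diff}]
The difference solves
\begin{equation}\label{eq:w}
\de_tw+\RR^\perp\bar\theta\cdot\nabla w+\RR^\perp w\cdot\nabla\theta+\Lambda w=0.
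\end{equation}
When we test with $w$, the second term drops out, and \eqref{eq:diff} follows from
\[
|\langle\RR^\perp w\cdot\nabla\theta,w\rangle|\leq\|w\|_{L^2}\|\nabla\theta\|_{L^4}\|w\|_{L^4}
\leq\tfrac12\|w\|_{H^{1/2}}^2+c\|\theta\|_{H^{3/2}}^2\|w\|_{L^2}^2.
\]
With $\theta^\eps$ in place of $\bar\theta$, the right side of \eqref{eq:diff} acquires the additional term
\[
2\langle\eps\Delta(w+\theta)+f^\eps-f,w\rangle\leq\eps\|\theta\|_{H^1}^2+\|f^\eps-f\|_{L^2}^2+\|w\|_{L^2}^2.
\]
Since $\theta\in L^2(0,T;H^{3/2})$ and $w(0)\to0$ in $L^2$, Gronwall's lemma gives the convergence.
\end{proof}

\section{A logarithmic barrier yields H\"older bounds}\label{sec:holder}

We regard functions on $\TT$ as periodic functions on $\R^2$, and for $h\in\R^2$ we write
\[
\delta_h\varphi(x)=\varphi(x+h)-\varphi(x),\qquad
[\varphi]_{C^{1/2}}=\sup_{h\neq0}|h|^{-1/2}\|\delta_h\varphi\|_{L^\infty}.
\]
The criticality of the equation is dealt with entirely in the next estimate.

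\begin{theorem}\label{thm:holder}
Let $K$ satisfy \eqref{eq:K} and let $\tau\in(0,1]$. Then, for every $\eps>0$,
\[
[\theta^\eps(t)]_{C^{1/2}}\leq\e^{cK/\tau^2},\qquad\forall t\geq\tau.
\]
\end{theorem}

We first prove two lemmas about functions of $x$ alone.

\subsection{Lower bounds at a point of contact}
For smooth $\varphi$ of mean zero, let
\[
E\varphi(x,z)=\big(\e^{-z\Lambda}\varphi,\ \e^{-z\Lambda}\RR^\perp\varphi\big)(x)\in\R^3,\qquad z\geq0,
\]
be the harmonic extension of $\varphi$ and of its velocity. We write $D=(\de_1,\de_2,\de_z)$ and keep $\nabla$ for the gradient in $x$.

\begin{lemma}\label{lem:kernel}
For all $x\in\TT$ and $z>0$,
\begin{equation}\label{eq:kernel}
|DE\varphi(x,z)|\leq c\int_{\R^2}\frac{|\delta_y\varphi(x)|}{(|y|^2+z^2)^{3/2}}\,\dd y.
\end{equation}
In particular,
\begin{equation}\label{eq:grad}
\|DE\varphi(\cdot,z)\|_{L^\infty}\leq\frac{c}{z^{1/2}}\,\sup_{y\in\R^2}\frac{\|\delta_y\varphi\|_{L^\infty}}{\max\{z,|y|\}^{1/2}}.
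\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
Set $\Psi=\Lambda^{-1}\e^{-z\Lambda}\varphi$. Then $E\varphi=(-\de_z\Psi,\nabla^\perp\Psi)$, so $|DE\varphi|=|D^2\Psi|$. The symbol $|\xi|^{-1}\e^{-z|\xi|}$ is the Fourier transform in $y\in\R^2$ of the Newtonian kernel
\[
\Gamma(y,z)=\frac1{2\pi}(|y|^2+z^2)^{-1/2},\qquad\text{and}\qquad |D^2\Gamma|\leq c(|y|^2+z^2)^{-3/2}.
\]
Thus $D^2\Gamma(\cdot,z)$ is integrable, and $D^2\Psi(x,z)=\int_{\R^2}D^2\Gamma(y,z)\varphi(x-y)\,\dd y$, as one checks on each Fourier mode. The Fourier transform of $D^2\Gamma(\cdot,z)$ is $O(|\xi|)$, so its integral vanishes. We may therefore replace $\varphi(x-y)$ by $\varphi(x-y)-\varphi(x)$, which gives \eqref{eq:kernel}. Then \eqref{eq:grad} follows from $\int_{\R^2}(|y|^2+z^2)^{-5/4}\dd y=4\pi z^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:contact}
Let $\varphi$ be smooth with mean zero, let $h\neq0$, and set $g=\delta_h\varphi$. Suppose that $x$ is a point with $g(x)>0$ and
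\begin{equation}\label{eq:contact}
\|\delta_y\varphi\|_{L^\infty}\leq g(x)\max\Big\{1,\frac{|y|}{|h|}\Big\}^{1/2},\qquad\forall y\in\R^2.
\end{equation}
Then, for a universal constant $c_1\geq1$,
\begin{align}
g(x)+|\RR^\perp g(x)|&\leq c_1|h|\,\Lambda g(x),\label{eq:linear}\\
g(x)^2&\leq c_1\|\varphi\|_{L^2}\,\Lambda g(x).\label{eq:quadratic}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:contact}]
Taking $y=h$ in \eqref{eq:contact} shows that $g$ has a global maximum at $x$. The integrand in the usual formula for $\Lambda$ (see \cite{CC04}) therefore has a sign:
\[
\Lambda g(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\R^2}\frac{g(x)-g(x+y)}{|y|^3}\,\dd y=\frac1{2\pi}\int_{\R^2}\frac{|\delta_yg(x)|}{|y|^3}\,\dd y.
\]
By \eqref{eq:kernel}, $|DEg(x,z)|\leq c\Lambda g(x)$ for every $z>0$. Integrating in $z$, we find
\begin{equation}\label{eq:split}
|Eg(x,0)|\leq cz\Lambda g(x)+|Eg(x,z)|.
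\end{equation}
We bound the last term in two ways. If $z\geq|h|$, then $Eg=\delta_hE\varphi$, \eqref{eq:grad} and \eqref{eq:contact} give
\[
|Eg(x,z)|\leq|h|\,\|DE\varphi(\cdot,z)\|_{L^\infty}\leq c\Big(\frac{|h|}{z}\Big)^{1/2}g(x).
\]
For any $z>0$, the Cauchy--Schwarz inequality applied to the Fourier series gives
\[
|Eg(x,z)|\leq c\Big(\sum_{k}\e^{-2z|k|}\Big)^{1/2}\|g\|_{L^2}\leq\frac cz\|\varphi\|_{L^2}.
\]
Hence, with a large universal $C$, each of the choices $z=C|h|$ and $z=C\|\varphi\|_{L^2}/g(x)$ makes the last term of \eqref{eq:split} at most $\frac12g(x)$. Since $Eg(x,0)=(g(x),\RR^\perp g(x))$, this term is absorbed by the left side. The first choice yields \eqref{eq:linear} and the second yields \eqref{eq:quadratic}.
\end{proof}

\subsection{The comparison argument}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
We drop the superscript $\eps$. Besides the equation, we use only that $\|f\|_{L^\infty}\leq K$ and that $\|\theta(t)\|_{L^2}\leq K$ for all $t$. By translation in time, it thus suffices to prove the bound at $t=\tau$. Define
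\[
a(t)=8c_1K\Big(\frac1t-\frac1\tau\Big),\qquad
\omega(r)=\frac1{c_1}\log\big(1+L\sqrt r\big),\qquad
L=\e^{72c_1^3K/\tau^2}.
\]
The function $\omega$ is increasing, vanishes at $0$, and is concave in the variable $\sqrt r$. It satisfies
\begin{equation}\label{eq:omega}
r\omega'(r)\leq\frac1{2c_1},\qquad\omega(\lambda r)\leq\sqrt\lambda\,\omega(r)\quad\text{for }\lambda\geq1.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
m(t):=\max_{x\in\TT,\ h\in\R^2}\big[\delta_h\theta(x,t)-\omega(|h|)\big]<a(t),\qquad\forall t\in(0,\tau).
\end{equation}
Exchanging $x$ and $x+h$ shows that $\delta_h\theta$ may be replaced by $|\delta_h\theta|$ in the definition of $m$. Letting $t\to\tau$ in \eqref{eq:claim} then gives $|\delta_h\theta(x,\tau)|\leq\omega(|h|)\leq L|h|^{1/2}$, which is the theorem.

By periodicity the maximum in \eqref{eq:claim} is attained with $|h|\leq1$, so $m$ is continuous on $[0,\tau]$, while $a(t)\to\infty$ as $t\to0$. If the claim fails, there is therefore a first time $t\in(0,\tau)$ with $m(t)=a(t)$. Let $(x,h)$ be a maximizer at that time, with $|h|\leq1$, and put $g=\delta_h\theta$. Since $a(t)>0$, we have $h\neq0$. At the point $(x,t)$,
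\[
g=a+\omega(|h|),\qquad \de_tg\geq a',\qquad \Delta g\leq0,\qquad
\nabla\theta(x)=\nabla\theta(x+h)=\omega'(|h|)\frac h{|h|},
\]
where the last identities express that the gradients in $x$ and $h$ vanish at the maximum. Moreover, for $y\in\R^2$ and $\lambda=\max\{1,|y|/|h|\}$, property \eqref{eq:omega} gives
\[
\|\delta_y\theta(t)\|_{L^\infty}\leq a+\omega(\lambda|h|)\leq\sqrt\lambda\,\big(a+\omega(|h|)\big).
\]
This is \eqref{eq:contact}, so Lemma~\ref{lem:contact} applies to $\varphi=\theta(t)$.

By \eqref{eq:linear} and \eqref{eq:omega}, the transport term at $(x,t)$ is at most half of the dissipation:
\[
|\delta_h(\bu\cdot\nabla\theta)|\leq|\RR^\perp g|\,\omega'(|h|)\leq c_1|h|\,\omega'(|h|)\,\Lambda g\leq\tfrac12\Lambda g.
\]
Applying $\delta_h$ to \eqref{eq:reg}, we deduce that
\begin{equation}\label{eq:touch}
a'\leq\de_tg\leq-\tfrac12\Lambda g+2K.
\end{equation}
Lemma~\ref{lem:contact} also provides the two lower bounds
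\[
\Lambda g\geq\frac{a^2}{c_1K},\qquad
\Lambda g\geq\frac{\omega(|h|)}{c_1|h|}\geq\frac{\omega(1)}{c_1},
\]
where the last step uses \eqref{eq:omega} with $\lambda=1/|h|\geq1$. Inserting their average in \eqref{eq:touch}, we obtain
\[
\frac{a^2}{4c_1K}+\frac{\omega(1)}{4c_1}-2K\leq-a'
=8c_1K\Big(\frac a{8c_1K}+\frac1\tau\Big)^2
\leq\frac{a^2}{4c_1K}+\frac{16c_1K}{\tau^2}.
\]
Hence $\log(1+L)=c_1\omega(1)\leq72c_1^3K/\tau^2=\log L$, a contradiction.
\end{proof}

\section{One energy estimate yields a compact absorbing set}\label{sec:abs}

With the H\"older bound in hand, we can pass directly to $H^{3/2}$.

\begin{theorem}\label{thm:abs}
All solutions of \eqref{eq:SQG} are global, so they define a semigroup $S(t)$ on $H^1$. Let $K_f=1+\|f\|_{L^\infty}$ and $R=\e^{c_2K_f}+2\|f\|_{H^1}$, with $c_2$ the universal constant in \eqref{eq:H32} below, and set
\[
B_a=\big\{\varphi\in H^{3/2}:\ \|\varphi\|_{L^2}\leq K_f,\ \|\varphi\|_{H^{3/2}}\leq R\big\}.
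\]
Then $S(2)B_a\subset B_a$, and for each bounded $B\subset H^1$ there is $t_B$ such that $S(t)B\subset B_a$ for all $t\geq t_B$.
\end{theorem}

We deduce this from the following smoothing estimate.

\begin{theorem}\label{thm:H32}
Let $\theta$ be a solution on $[0,T]$, let $K$ satisfy \eqref{eq:K}, and let $\tau\in(0,1]$. Then
\begin{equation}\label{eq:H32}
\|\theta(t)\|_{H^{3/2}}\leq\e^{c_2K/\tau^2}+2\|f\|_{H^1},\qquad 2\tau\leq t\leq T,
\end{equation}
where $c_2$ is universal.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Suppose that a solution has a finite maximal time of existence $T_*$. By \eqref{eq:H32} it is bounded in $H^{3/2}$ on $[T_*/2,T_*)$, and by the equation $\de_t\theta$ is bounded in $L^2$ there. So $\theta(t)$ converges as $t\to T_*$, in $L^2$ and hence, by interpolation, in $H^1$. Proposition~\ref{prop:local} then continues it past $T_*$, a contradiction.

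If $\|\theta_0\|_{L^2}\leq K_f$, then \eqref{eq:L2} and \eqref{eq:H32}, with $K=K_f$ and $\tau=1$, show that $S(t)\theta_0\in B_a$ for $t\geq2$. In particular $S(2)B_a\subset B_a$. For general data, \eqref{eq:L2} gives $\|S(t)\theta_0\|_{L^2}\leq K_f$ as soon as $\e^{-t}\|\theta_0\|_{L^2}^2\leq1$. We may thus take $t_B=2+2\log(1+\sup_{\varphi\in B}\|\varphi\|_{L^2})$.
\end{proof}

To prove Theorem~\ref{thm:H32} we need one bound on the nonlinear term.

\begin{lemma}\label{lem:trilinear}
For smooth $\varphi$ of mean zero,
\[
|\langle\RR^\perp\varphi\cdot\nabla\varphi,\Lambda^3\varphi\rangle|\leq c[\varphi]_{C^{1/2}}\|\varphi\|_{H^{7/4}}^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trilinear}]
Denote the inner product by $I$, and write $E\varphi=(\Phi,\bU)$. These functions are harmonic in $\TT\times(0,\infty)$, smooth up to $z=0$, and decay exponentially in $z$ with all their derivatives. Also $\nabla\cdot\bU=0$ and $-\de_z\Phi=\Lambda\Phi$. Since $\Lambda^3=-\Delta\Lambda$, Green's formula gives
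\[
I=\sum_{j=1}^2\langle\de_j(\RR^\perp\varphi\cdot\nabla\varphi),\Lambda\de_j\varphi\rangle
=\sum_{j=1}^2\int_0^\infty\!\!\int_{\TT}D\de_j(\bU\cdot\nabla\Phi)\cdot D\de_j\Phi\,\dd x\,\dd z.
\]
Expand by the Leibniz rule. The term with no derivative on $\bU$ is $\frac12\bU\cdot\nabla|D\de_j\Phi|^2$, whose integral in $x$ vanishes. The other three terms are bounded by $c|DE\varphi||D^2E\varphi|^2$. By \eqref{eq:grad} we have $|DE\varphi|\leq c[\varphi]_{C^{1/2}}z^{-1/2}$, so Plancherel's theorem yields
\[
|I|\leq c[\varphi]_{C^{1/2}}\sum_k|k|^4|\hat\varphi_k|^2\int_0^\infty z^{-1/2}\e^{-2z|k|}\,\dd z
\leq c[\varphi]_{C^{1/2}}\sum_k|k|^{7/2}|\hat\varphi_k|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H32}]
The $H^{3/2}$ norm is lower semicontinuous under $L^2$ convergence. By Lemma~\ref{lem:diff} it is therefore enough to prove \eqref{eq:H32} for $\theta^\eps$, which we again call $\theta$.

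For $t\geq\tau$, Theorem~\ref{thm:holder} gives $[\theta(t)]_{C^{1/2}}\leq L=\e^{cK/\tau^2}$. Interpolation between $L^2$ and $H^2$ gives
\[
\|\theta\|_{H^{7/4}}^2\leq K^{1/4}\|\theta\|_{H^2}^{7/4},\qquad
Y:=\|\theta\|_{H^{3/2}}^2\leq K^{1/2}\|\theta\|_{H^2}^{3/2}.
\]
Test \eqref{eq:reg} with $\Lambda^3\theta$ and discard the viscous term. By Lemma~\ref{lem:trilinear} and Young's inequality,
\[
Y'+2\|\theta\|_{H^2}^2\leq2\|f\|_{H^1}\|\theta\|_{H^2}+cLK^{1/4}\|\theta\|_{H^2}^{7/4}\leq\|\theta\|_{H^2}^2+b,
\]
where $b=2\|f\|_{H^1}^2+cL^8K^2$. Consequently
\[
Y'+K^{-2/3}Y^{4/3}\leq b,\qquad\forall t\geq\tau.
\]
The function $K^{1/2}b^{3/4}+27K^2(t-\tau)^{-3}$ satisfies the reverse inequality, because $s\mapsto s^{4/3}$ is superadditive, and it tends to infinity as $t\downarrow\tau$. It therefore dominates $Y$ for $t>\tau$. Since $K^{1/2}b^{3/4}\leq b+K^2$, we get $Y(t)\leq b+28K^2\tau^{-3}$ for $t\geq2\tau$, and \eqref{eq:H32} follows.
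\end{proof}

\section{The attractor and its dimension}\label{sec:attr}

The set $B_a$ is compact in $H^1$. On it the $L^2$ and $H^1$ topologies agree, since by interpolation
\begin{equation}\label{eq:interp}
\|\varphi-\psi\|_{H^1}\leq(2R)^{2/3}\|\varphi-\psi\|_{L^2}^{1/3},\qquad\forall\varphi,\psi\in B_a.
\end{equation}
For this reason, differences of solutions need only be estimated in $L^2$.

\subsection{Existence and invariance}
The construction is the classical one (see \cite{Tem97}).

\begin{proof}[Proof of Theorem~\ref{thm:main}, (i)--(iv)]
By \eqref{eq:diff}, Gronwall's lemma and \eqref{eq:interp}, the map $S(2):B_a\to B_a$ is continuous. The sets $S(2n)B_a$ are thus nonempty, compact and decreasing in $n$. It follows that
\[
\cA=\bigcap_{n\geq0}S(2n)B_a
\]
is a nonempty compact subset of $B_a$, that $S(2)\cA=\cA$, and that $\dist(S(2n)B_a,\cA)\to0$. In particular (ii) holds. If $B$ is bounded, then $S(t)B\subset S(2n)B_a$ for $t\geq t_B+2n$, which proves (iii).

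A bounded set $X$ with $S(2)X=X$ lies in every closed attracting set $Z$, because
\[
\dist(X,Z)=\dist(S(2n)X,Z)\to0.
\]
The choices $X=\cA$ and $Z=\cA$ give the two halves of (iv). Next, $X=S(t)\cA$ satisfies $S(2)X=X$, and it is bounded because it equals $S(t+2n)\cA\subset B_a$ for large $n$. Hence $S(t)\cA\subset\cA$ for all $t\geq0$. Taking $2n\geq t$, we also find $\cA=S(t)S(2n-t)\cA\subset S(t)\cA$, and (i) is proved. Finally, (iv) shows that any compact invariant attracting set equals $\cA$.
\end{proof}

\subsection{Finite dimensionality}
Let $\Pi_N$ be the projection onto the Fourier modes with $|k|\leq N$. Over a short time, the flow on $\cA$ contracts differences whose low modes are small.

\begin{lemma}\label{lem:squeeze}
There is $N=cR^2\geq1$ with the following property. If $r>0$ and $\varphi,\psi\in\cA$ satisfy
\[
\|\varphi-\psi\|_{L^2}\leq r,\qquad\|\Pi_N(\varphi-\psi)\|_{L^2}\leq r/4,
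\]
then $\|S(N^{-2})\varphi-S(N^{-2})\psi\|_{L^2}\leq qr$, where $q=\big(\frac12+\frac12\e^{-1/N}\big)^{1/2}<1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:squeeze}]
The solutions $\bar\theta=S(t)\varphi$ and $\theta=S(t)\psi$ remain in $\cA\subset B_a$. Equation \eqref{eq:w} for $w=\bar\theta-\theta$ can be written as
\[
\de_tw=-\nabla\cdot\big(w\,\RR^\perp\bar\theta+\theta\,\RR^\perp w\big)-\Lambda w.
\]
From this, the embedding $H^{3/2}\subset L^\infty$ and \eqref{eq:diff}, we get, with $\mu=cR^2\geq1$,
\[
\|\de_tw\|_{H^{-1}}\leq\mu\|w\|_{L^2},\qquad
\ddt\|w\|_{L^2}^2+\|w\|_{H^{1/2}}^2\leq\mu\|w\|_{L^2}^2.
\]
Let $N=8\mu$ and $0\leq t\leq N^{-2}$. The second inequality gives $\|w(t)\|_{L^2}^2\leq2r^2$, and then the first gives
\[
\|\Pi_Nw(t)\|_{L^2}\leq\frac r4+2N\mu rt\leq\frac r2.
\]
Since $\|w\|_{H^{1/2}}^2\geq N\big(\|w\|_{L^2}^2-\|\Pi_Nw\|_{L^2}^2\big)$, we conclude that
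\[
\ddt\|w\|_{L^2}^2+N\|w\|_{L^2}^2\leq2\mu r^2+\frac{Nr^2}4=\frac{Nr^2}2.
\]
Integration over $[0,N^{-2}]$ yields $\|w(N^{-2})\|_{L^2}^2\leq q^2r^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, (v)]
Let $d\leq cN^2$ be the rank of $\Pi_N$. By comparison of volumes, a ball of radius $r$ in $\R^d$ can be covered by $17^d$ balls of radius $r/8$. So a set $X\subset\cA$ of $L^2$ diameter at most $r$ splits into at most $17^d$ pieces whose projections under $\Pi_N$ have diameter at most $r/4$. By Lemma~\ref{lem:squeeze}, $S(N^{-2})X$ is then a union of at most $17^d$ subsets of $\cA$ of $L^2$ diameter at most $qr$.

Start from $X=\cA$ and $r=2K_f$, and iterate using $S(N^{-2})\cA=\cA$. For each $n$, this covers $\cA$ by at most $17^{dn}$ of its subsets, each of $L^2$ diameter at most $2K_fq^n$. By \eqref{eq:interp}, their $H^1$ diameters are at most $2R^{2/3}K_f^{1/3}q^{n/3}$. If $\mathcal N(\rho)$ is the least number of $H^1$ balls of radius $\rho$ that cover $\cA$, it follows that
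\[
\dim\cA=\limsup_{\rho\to0}\frac{\log\mathcal N(\rho)}{\log(1/\rho)}\leq\frac{3d\log17}{\log(1/q)}\leq cN^3\leq cR^6,
\]
where we used $q^2\leq1-1/(4N)$. This proves (v). Undoing the normalization $\kappa=1$ gives \eqref{eq:quant}.
\end{proof}

\end{document}
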